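\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}
\usepackage{natbib}

\title{Bounded harmonic functions on Delaunay triangulations in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Weight each edge of the Delaunay triangulation of a locally finite set $S\subset\R^d$ by the area of the dual Voronoi facet divided by the length of the edge. Liu, Luo, Luo and Rao recently showed that when $d=2$ every bounded harmonic function is constant. We show that this Liouville property can fail in every dimension $d\geq3$, and we find the volume growth exponent at which it breaks down. Let $W(R)$ be the total volume of the Voronoi cells of the points of $S$ within distance $R$ of the origin. If $W(R)=O(R^{\max(d,4)})$ along some sequence of radii tending to infinity, then bounded harmonic functions are constant, whatever the shapes of the cells. For each $d\geq3$ there is a counterexample with $W(R)\leq R^{\max(d,4)+o(1)}$.
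\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Delaunay triangulation of $\R^d$ carries a natural discrete Laplacian (defined in Section~\ref{subsec:main}), known as the cotangent Laplacian in the plane and as the finite volume Laplacian in general. This paper asks whether Liouville's theorem holds for it: must a bounded harmonic function be constant? In the plane the answer is yes for every Delaunay triangulation, by a recent theorem of \citet{LLLR}. We settle the question in the remaining dimensions (Theorems~\ref{thm:liouville} and~\ref{thm:counterexample}). The answer has three features.
\begin{itemize}
\item The unconditional theorem is special to the plane. For each $d\geq3$, some Delaunay triangulation of $\R^d$ has a nonconstant bounded harmonic function.
\item A bound on volume growth restores the theorem, and the critical growth exponent is $\max(d,4)$. In three dimensions this is strictly larger than the dimension. General weighted graphs obey no such criterion: two copies of $\Z^3$ joined by an edge have cubic growth and a nonconstant bounded harmonic function.
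\item Only large cells can cause the failure. We assume nothing about degrees, angles, conductances, or how small and thin the cells are. For instance, the Liouville property holds for every nonempty stationary point process.
\end{itemize}

\subsection{Main results}\label{subsec:main}

Call a set $S\subset\R^d$ \emph{admissible} if it is locally finite and its convex hull is $\R^d$. We refer to its elements as \emph{sites}. The \emph{Voronoi cell} of a site $v$ is
\[
P_v:=\{x\in\R^d:|x-v|\leq|x-w|\text{ for all }w\in S\}.
\]
For admissible $S$ the cells are compact convex polytopes, and a compact set meets only finitely many of them. Write $v\sim w$ if $H_{vw}:=P_v\cap P_w$ has dimension $d-1$. This defines a connected, locally finite graph on $S$. If $S$ is in \emph{general position}, meaning that no $d+1$ sites lie on a hyperplane and no $d+2$ lie on a sphere, it is the edge graph of the Delaunay triangulation of $\R^d$ with vertex set $S$.

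Define conductances by
\begin{equation}\label{eq:conductance}
a(v,w):=\frac{\vol_{d-1}(H_{vw})}{|v-w|}\quad\text{if }v\sim w,\qquad a(v,w):=0\quad\text{otherwise}.
\end{equation}
A function $u:S\to\R$ is \emph{harmonic} if $\sum_w a(v,w)(u(w)-u(v))=0$ for every $v\in S$. We measure the growth of $S$ by
\begin{equation}\label{eq:W}
W(R):=\sum_{v\in S,\ |v|\leq R}\vol_d(P_v).
\end{equation}
If the ball $B_R$ contains a site, then it is covered by cells of sites in $B_{3R}$. Hence $W(R)\geq cR^d$ for large $R$. There is no general upper bound, because a cell can extend far beyond its site.

\begin{theoremA}[Liouville theorem]\label{thm:liouville}
Let $d\geq2$ and let $S\subset\R^d$ be admissible. Suppose that either
\begin{enumerate}[label=(\Roman*)]
\item\label{hyp:quartic} $\displaystyle\int^\infty\frac{r^3}{W(r)}\,dr=\infty$; or
\item\label{hyp:euclidean} $\displaystyle\liminf_{R\to\infty}R^{-d}\,W(R)<\infty$.
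\end{enumerate}
Then every bounded harmonic function on $S$ is constant. In particular, this is the case whenever
\[
\liminf_{R\to\infty}R^{-\max(d,4)}\,W(R)<\infty .
\]
\end{theoremA}

The last assertion follows because $W$ is nondecreasing, so that $\liminf R^{-4}W(R)<\infty$ implies~\ref{hyp:quartic}. Our second result shows that some hypothesis is needed when $d\geq3$, and that the exponent cannot be increased.

\begin{theoremA}[Failure of the Liouville property]\label{thm:counterexample}
For every $d\geq3$ there is an admissible set $S\subset\R^d$ in general position which has a nonconstant bounded harmonic function and satisfies
\begin{equation}\label{eq:example-growth}
W(R)\leq R^{\max(d,4)}\exp\Bigl(C\sqrt{\log R\,\log\log R}\Bigr)\qquad\text{for all large }R .
\end{equation}
\end{theoremA}

The two theorems determine the critical exponent in each dimension $d\geq3$. They leave a subpolynomial gap, see Problem~\ref{prob:gap}.

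\subsection{Examples}\label{subsec:examples}

\subsubsection{Bounds on the diameters of cells}
If $\diam(P_v)=O(|v|^\beta)$ with $\beta\geq1$, then $W(R)=O(R^{d\beta})$. Theorem~\ref{thm:liouville} therefore applies with $\beta=1$ in every dimension, and with $\beta=4/3$ when $d=3$. For $d\geq4$ the value $\beta=1$ is optimal, since the explicit sets in Section~\ref{sec:counterexample} have $\diam(P_v)\leq|v|^{1+o(1)}$ by~\eqref{eq:cell4}.

\subsubsection{Sets with macroscopic holes}
Suppose that for some $\kappa>0$ and some radii $r_n\to\infty$,
\begin{equation}\label{eq:holes}
\dist(x,S)\leq(1-\kappa)r_n\qquad\text{whenever }|x|=r_n .
\end{equation}
Then $S$ lies in no half-space, so its convex hull is $\R^d$. The cell of a site in $B_{\kappa r_n/2}$ cannot meet the sphere of radius $r_n$, and so it is contained in $B_{r_n}$. Thus~\ref{hyp:euclidean} holds.

\subsubsection{Stationary point processes}
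Let $S$ be a random locally finite set which is almost surely nonempty and whose law is translation invariant. Fix a finite $\frac14$-net $\{p_i\}$ of the unit sphere. The probability that every ball $B_{n/4}(np_i)$ contains a site tends to one, so almost surely this happens for infinitely many integers $n$. This gives~\eqref{eq:holes} with $\kappa=1/2$. Hence $S$ almost surely has the Liouville property, with no assumption of ergodicity, mixing, or finite intensity.

\subsection{Prior work and proof idea}\label{subsec:prior}

The weights~\eqref{eq:conductance} appear in lattice field theory in \citet{CFL} and are standard in numerical analysis, see \citet{EGH}. When the geometry is uniformly controlled, the Liouville property follows from a Harnack inequality, such as that of \citet{Delmotte} or, for isoradial graphs, that of \citet{CS}. In stationary random environments one can instead use entropy, as in \citet{BDKY}.

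The closest result to ours is \citet[Corollaries 1.2 and 4.3]{LLLR}, which gives the Liouville property for planar Delaunay triangulations, and for weighted versions of them, with no regularity assumption. \citet{GS} had earlier proved that the corresponding walk on a circle packing with parabolic carrier is recurrent. In all dimensions, \citet{BG} proved uniform convergence of the Dirichlet problem for~\eqref{eq:conductance} as the diameters of the cells tend to zero, under a mild condition on small cells. Their theorem concerns fixed continuous boundary data, while a Liouville theorem has to handle arbitrary bounded data. We know of no earlier counterexample for $d\geq3$, and of no earlier criterion in terms of $W$.

Both halves of Theorem~\ref{thm:liouville} start from the same observation. A function $f$ on $S$ deforms the Voronoi tessellation into a power diagram, and the first variation of the volume of a cell is the Laplacian of $f$. This is familiar from semi-discrete optimal transport, see \citet{GLSY}. It makes our Laplacian a discrete form of the linearized Monge--Amp\`ere operator of \citet{CG}, a connection developed in the plane by \citet{BCLR}. By Minkowski's inequality, deforming by a harmonic function cannot increase the volume of any cell (Lemma~\ref{lem:minkowski}).

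Under~\ref{hyp:quartic}, we combine this with conservation of total volume. If a bounded harmonic function is truncated at radius $R$, then whatever volume is lost near the origin must be regained where the truncated function fails to be harmonic. To second order, the gain there is at most $CW(4R)/R^4$. Averaging over $R$ shows that no cell loses volume to second order. The stability theorem of \citet{FMP} then forces every cell to move by a translation, and these translations must all agree. The continuum model for this argument is the identity $\int|\nabla^2f|^2=\int(\Delta f)^2$. Its K\"ahler version was used by \citet{Li} to show that a harmonic function with energy $o(R^2)$ on balls of radius $R$ is pluriharmonic.

Under~\ref{hyp:euclidean}, we prove a weak Harnack inequality which uses the growth bound at a single radius. Touching from below by paraboloids, as in \citet{Cabre} and \citet{Savin} (see \citet{KT} for difference equations), shows that a positive harmonic function which is small at one site is small on a set of definite volume. We spread this information using the logarithmic energy estimate of \citet{Moser} and a Poincar\'e inequality. The latter is obtained by summing gradients along line segments, as in \citet[Lemma 9.1]{EGH} and \citet[Lemma 3.1]{BG}.

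The counterexample consists of two weakly coupled copies of one network, a mechanism known from \citet{Lyons}. The difficulty is that we cannot choose the conductances, since they are dictated by the sites. We show that if a line through three sites is tangent to a very large empty ball, with enough room to spare, then the walk is likely to stay on that line (Lemma~\ref{lem:line}). We then arrange two infinite families of such lines so that the walk can follow either family forever.

\subsection{Open questions}

\begin{problem}\label{prob:gap}
Close the gap between Theorems~\ref{thm:liouville} and~\ref{thm:counterexample}. Does $W(R)\leq R^{\max(d,4)}(\log R)^{K}$ imply the Liouville property for every $K$?
\end{problem}

Our three-dimensional example has $\diam(P_v)\leq|v|^{2+o(1)}$, by~\eqref{eq:cell3}.

\begin{problem}
Let $d=3$ and $4/3<\beta\leq2$. Does $\diam(P_v)=O(|v|^\beta)$ imply the Liouville property?
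\end{problem}

\begin{problem}
Under Hypothesis~\ref{hyp:euclidean}, is every positive harmonic function constant?
\end{problem}

\subsection{Paper outline}
Section~\ref{sec:prelim} contains the basic identities for the Laplacian and the volume bound for deformed cells. Theorem~\ref{thm:liouville} is proved under Hypothesis~\ref{hyp:quartic} in Section~\ref{sec:quartic} and under Hypothesis~\ref{hyp:euclidean} in Section~\ref{sec:euclidean}. Theorem~\ref{thm:counterexample} is proved in Section~\ref{sec:counterexample}. These three sections are independent of one another.

\subsection*{Conventions and notation}
\begin{itemize}
\item $S$ is always an admissible subset of $\R^d$, $d\geq2$. Positive constants $C,c$ depend only on $d$ and may change from line to line. Other dependence is shown by a subscript or a prime.
\item $B_r(x)$ is the closed ball of radius $r$ about $x$, and $B_r:=B_r(0)$.
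\item $m(v):=\vol_d(P_v)$ and $q(v,w):=a(v,w)/m(v)$. For a set $A$, the symbols $m(A)$, $a(v,A)$ and $q(v,A)$ denote the corresponding sums over the sites in $A$.
\item The normalized Laplacian is $Lf(v):=\sum_wq(v,w)(f(w)-f(v))$.
\item The inner product $\langle f,g\rangle:=\sum_vm(v)f(v)g(v)$ and the norms $\|f\|_p$ are taken with respect to $m$.
\item In sums written $\sum_{v\sim w}$, each edge is counted once.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete calculus}
If at least one of $f,g:S\to\R$ has finite support, then the symmetry of $a$ gives
\begin{equation}\label{eq:parts}
\langle f,Lg\rangle=\langle Lf,g\rangle=-\sum_{v\sim w}a(v,w)(f(w)-f(v))(g(w)-g(v)).
\end{equation}
The following identities are classical, see \citet{CFL}. For the first, see also \citet[Proposition 6.4]{GS} and \citet[Lemma 2.2]{BG}.

\begin{lemma}\label{lem:moments}
For every $v\in S$,
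\begin{equation}\label{eq:moments}
\sum_wq(v,w)(w-v)=0\qquad\text{and}\qquad\sum_wq(v,w)|w-v|^2=2d .
\end{equation}
\end{lemma}
\begin{proof}
The facet $H_{vw}$ of $P_v$ has outer unit normal $(w-v)/|w-v|$. The first identity says that the outer normal integrates to zero over $\partial P_v$. For the second, divide $P_v$ into pyramids with apex $v$. The pyramid over $H_{vw}$ has height $|w-v|/2$, so its volume is $a(v,w)|w-v|^2/(2d)$.
\end{proof}

Fix a smooth function $\eta:\R^d\to[0,1]$ which equals $1$ on $B_1$ and vanishes outside $B_2$. Set $\eta_R(x):=\eta(x/R)$. The next lemma holds even when some edges are much longer than $R$.

\begin{lemma}[Cutoff functions]\label{lem:cutoff}
For every $R>0$,
\[
\|L\eta_R\|_\infty\leq CR^{-2}\qquad\text{and}\qquad\|L\eta_R\|_1\leq CR^{-2}W(2R).
\]
\end{lemma}
\begin{proof}
The first bound follows from Taylor's theorem and~\eqref{eq:moments}. By~\eqref{eq:parts} we have $\langle 1,L\eta_R\rangle=0$, so $\|L\eta_R\|_1$ is twice the norm of the negative part of $L\eta_R$. The negative part vanishes outside $B_{2R}$, which gives the second bound.
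\end{proof}

\subsection{Power cells}
For a bounded function $f:S\to\R$, the \emph{power cell} of $v$ is
\[
P_v^f:=\{x\in\R^d:|x-v|^2+2f(v)\leq|x-w|^2+2f(w)\text{ for all }w\in S\}.
\]
The constraint imposed by $w$ can be written as
\begin{equation}\label{eq:constraint}
(x-v)\cdot(w-v)\leq\tfrac12|w-v|^2+f(w)-f(v).
\end{equation}
The power cells are closed, convex and possibly empty. They cover $\R^d$, and any two of them meet in a null set. Keeping only the constraints with $w\sim v$ shows that
\begin{equation}\label{eq:dilate}
P_v^f-v\subset(1+C_v\|f\|_\infty)(P_v-v).
\end{equation}

\begin{lemma}\label{lem:power}
Let $f,g:S\to\R$ be bounded.
\begin{enumerate}[label=(\alph*)]
\item\label{item:local} If $f(w)=g(w)$ whenever $P_w\cap P_v\neq\emptyset$, then $P_v^{\lambda f}=P_v^{\lambda g}$ for all small $\lambda>0$.
\item\label{item:conservation} If $f$ has finite support, then for every sufficiently large finite set $D\subset S$,
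\[
\sum_{v\in D}\vol_d(P_v^{\lambda f})=m(D)\qquad\text{for all }\lambda\in[0,1].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On some neighborhood of $P_v$, the differences $|x-w|^2-|x-v|^2$ with $P_w\cap P_v=\emptyset$ have a common positive lower bound. For small $\lambda$, the constraints from these sites therefore hold throughout the neighborhood. Both power cells lie in this neighborhood by~\eqref{eq:dilate}, and their remaining constraints coincide.

(b) Let $F$ be the support of $f$. By~\eqref{eq:dilate} there is a compact set $X$ containing $P_v^{\lambda f}$ for all $v\in F$ and $\lambda\in[0,1]$. If $x\notin X$, then the minimizers of $|x-v|^2+2\lambda f(v)$ are the points of $S\setminus F$ nearest to $x$, and so do not depend on $\lambda$. Since $f$ is bounded, only finitely many sites $v$ have $P_v^{\lambda f}\cap X\neq\emptyset$ for some $\lambda\in[0,1]$. If $D$ contains them all, then $\bigcup_{v\in D}P_v^{\lambda f}$ does not depend on $\lambda$.
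\end{proof}

For convex bodies $P,K\subset\R^d$ with nonempty interior, define the \emph{asymmetry}
\[
\mathcal A(P,K):=\min_{z\in\R^d}\frac{\vol_d\bigl((P+z)\,\triangle\,rK\bigr)}{\vol_d(P)},\qquad\text{where }r^d=\frac{\vol_d(P)}{\vol_d(K)} .
\]
We use the following special case of \citet[Theorem 1.1]{FMP}. Without the asymmetry term it is Minkowski's first inequality.

\begin{theorem}[Figalli--Maggi--Pratelli]\label{thm:FMP}
Let $P,K\subset\R^d$ be convex bodies with nonempty interior, let $\nu$ be the outer unit normal of $P$, and let $h_K(\nu):=\max_{x\in K}x\cdot\nu$. Then
\[
\int_{\partial P}h_K(\nu)\,d\vol_{d-1}\geq d\,\vol_d(K)^{1/d}\vol_d(P)^{(d-1)/d}\bigl(1+c\,\mathcal A(P,K)^2\bigr).
\]
\end{theorem}

\begin{lemma}[Volume of a power cell]\label{lem:minkowski}
If $f$ is bounded and $\vol_d(P_v^f)>0$, then
\[
\biggl(\frac{\vol_d(P_v^f)}{m(v)}\biggr)^{1/d}\bigl(1+c\,\mathcal A(P_v,P_v^f)^2\bigr)\leq1+\frac{Lf(v)}{d}.
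\]
In particular, $Lf(v)=0$ implies $\vol_d(P_v^f)\leq m(v)$.
\end{lemma}
\begin{proof}
Let $K:=P_v^f-v$. By~\eqref{eq:constraint} and~\eqref{eq:moments},
\[
\int_{\partial P_v}h_K(\nu)\,d\vol_{d-1}\leq\sum_wa(v,w)\Bigl(\tfrac12|w-v|^2+f(w)-f(v)\Bigr)=m(v)\bigl(d+Lf(v)\bigr).
\]
Now apply Theorem~\ref{thm:FMP}.
\end{proof}

\section{Quartic volume growth}\label{sec:quartic}

This section proves Theorem~\ref{thm:liouville} under Hypothesis~\ref{hyp:quartic}. We bound the volume lost by a cell in terms of $\|Lf\|_2$ (Proposition~\ref{prop:loss}), show that a bounded harmonic function which loses no volume is constant (Proposition~\ref{prop:rigidity}), and construct truncations with small Laplacian (Proposition~\ref{prop:truncation}).

\subsection{The volume lost by a cell}
For bounded $f$, define the \emph{loss} at $v$ by
\begin{equation}\label{eq:loss}
\delta_v(f):=\limsup_{\lambda\downarrow0}\frac1{\lambda^2}\biggl[m(v)\Bigl(1+\frac{\lambda Lf(v)}{d}\Bigr)^d-\vol_d(P_v^{\lambda f})\biggr].
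\end{equation}
By Lemma~\ref{lem:minkowski}, the bracket is nonnegative for small $\lambda$. The loss plays the role of the squared norm of the trace-free Hessian of $f$.

\begin{prop}\label{prop:loss}
If $f$ has finite support, then $\delta_v(f)\leq\frac12\|Lf\|_2^2$ for every $v\in S$.
\end{prop}
\begin{proof}
Choose $D$ as in Lemma~\ref{lem:power}\ref{item:conservation}, containing $v$ and the support of $Lf$. The sum over $D$ of the brackets in~\eqref{eq:loss} equals
\[
\sum_{w\in D}m(w)\biggl[\Bigl(1+\frac{\lambda Lf(w)}{d}\Bigr)^d-1\biggr]=\lambda\langle1,Lf\rangle+\frac{d-1}{2d}\lambda^2\|Lf\|_2^2+O(\lambda^3).
\]
The first term on the right vanishes by~\eqref{eq:parts}. For small $\lambda$ each of the finitely many brackets in~\eqref{eq:loss} is nonnegative, so each is at most their sum.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:rigidity}
Let $u$ be a bounded harmonic function such that $\delta_v(u)=\delta_v(-u)=0$ for every $v\in S$. Then $u$ is constant.
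\end{prop}
\begin{proof}
We first show that $u$ is affine on the neighbors of each site. We then extend this to cells which meet in codimension two, a step needed only when $S$ is not in general position. Finally we show that the affine functions agree.
\smallskip

\emph{Step 1.} We show that for each $v$ there is a unique $b_v\in\R^d$ with
\begin{equation}\label{eq:affine}
u(w)-u(v)=b_v\cdot(w-v)
\end{equation}
for all $w\sim v$. Let $K_\lambda:=P_v^{\lambda u}$. By hypothesis,
\begin{equation}\label{eq:noloss}
\vol_d(K_\lambda)=m(v)-o(\lambda^2)\qquad\text{as }\lambda\downarrow0 .
\end{equation}
Lemma~\ref{lem:minkowski} then gives $\mathcal A(P_v,K_\lambda)=o(\lambda)$. The dilation factor in the definition of $\mathcal A$ is $1+o(\lambda^2)$, and the convex sets $K_\lambda$ are uniformly bounded. Hence there are $z_\lambda\in\R^d$ with
\begin{equation}\label{eq:symdiff}
\vol_d\bigl((P_v+z_\lambda)\,\triangle\,K_\lambda\bigr)=o(\lambda).
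\end{equation}
By~\eqref{eq:dilate} and~\eqref{eq:noloss} we have $\vol_d(P_v\triangle K_\lambda)\to0$, and therefore $z_\lambda\to0$.

Fix $w\sim v$ and a point $p$ in the relative interior of $H_{vw}$. All sites other than $v$ and $w$ are strictly farther from $p$. So, in a fixed small ball about $p$ and for small $\lambda$, the sets $K_\lambda$ and $P_v+z_\lambda$ coincide respectively with the half-spaces
\[
(x-p)\cdot(w-v)\leq\lambda(u(w)-u(v))\qquad\text{and}\qquad(x-p)\cdot(w-v)\leq z_\lambda\cdot(w-v).
\]
It follows from~\eqref{eq:symdiff} that $\lambda^{-1}z_\lambda\cdot(w-v)\to u(w)-u(v)$. The vectors $w-v$ with $w\sim v$ span $\R^d$, because $P_v$ is bounded. Thus $\lambda^{-1}z_\lambda$ converges, and its limit is the unique solution $b_v$ of~\eqref{eq:affine}.
\smallskip

\emph{Step 2.} We show that~\eqref{eq:affine} holds for every $w\neq v$ such that $F:=P_v\cap P_w$ has dimension at least $d-2$. Suppose that $s:=b_v\cdot(w-v)-(u(w)-u(v))$ is positive. The affine function $g(x):=\frac12|w-v|^2-(x-v)\cdot(w-v)$ vanishes on $F$. By Step 1 and~\eqref{eq:constraint},
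\[
K_\lambda-\lambda b_v\subset\{x\in P_v:g(x)\geq\lambda s\}.
\]
Choose a $d$-dimensional simplex in $P_v$ with $d-1$ of its vertices in $F$. Contract the other two vertices towards one of these by a factor $t\in(0,1)$. The new simplex lies in $P_v$, its volume is $t^2$ times the original volume, and $g\leq t\max_{P_v}g$ on it. For $t=\lambda s/(2\max_{P_v}g)$ it is disjoint from $K_\lambda-\lambda b_v$. This gives $\vol_d(K_\lambda)\leq m(v)-c'\lambda^2$ with $c'>0$ independent of $\lambda$, contradicting~\eqref{eq:noloss}. Hence $s\leq0$. The same argument for $-u$ gives $s\geq0$.
\smallskip

\emph{Step 3.} We show that $b_v=b_w$ when $v\sim w$. By Step 1 at $v$ and at $w$, the vector $b_v-b_w$ is orthogonal to $w-v$, so it is parallel to $H_{vw}$. Each $(d-2)$-dimensional face of $H_{vw}$ has the form $H_{vw}\cap H_{vz}$ for another neighbor $z$ of $v$. This face lies in $P_w\cap P_z$, so Step 2 at $w$ gives
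\[
b_v\cdot(z-v)=\bigl(u(z)-u(w)\bigr)+\bigl(u(w)-u(v)\bigr)=b_w\cdot(z-v).
\]
Within its hyperplane, $H_{vw}$ is cut out by the constraints from these sites $z$. It is therefore invariant under translation by $b_v-b_w$. Since it is bounded, $b_v=b_w$.

As the graph is connected, $u$ is the restriction to $S$ of an affine function. This function is bounded on the convex hull of $S$, which is $\R^d$, so it is constant.
\end{proof}

\subsection{Truncating a harmonic function}

\begin{prop}\label{prop:truncation}
Assume~\ref{hyp:quartic} and let $u$ be a bounded harmonic function. For every finite $F\subset S$ and $\eps>0$ there is a finitely supported function $f$ with $f=u$ on $F$ and $\|Lf\|_2^2\leq\eps$.
\end{prop}
\begin{proof}
We may assume $|u|\leq1$. We estimate $g_R:=L(\eta_Ru)$, show that these functions are almost orthogonal across scales, and then average.
\smallskip

\emph{Step 1.} We claim that
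\begin{equation}\label{eq:g-bounds}
\|g_R\|_2^2\leq\frac{CW(4R)}{R^4},\qquad\|g_R\|_1\leq\frac{CW(4R)}{R^2},\qquad|g_R|\leq\frac C{R^2}\ \text{ on }S\cap B_R .
\end{equation}
Since $Lu=0$,
\begin{align}
g_R(v)&=\sum_wq(v,w)(\eta_R(w)-\eta_R(v))u(w)\label{eq:g1}\\
&=u(v)L\eta_R(v)+\sum_wq(v,w)(\eta_R(w)-\eta_R(v))(u(w)-u(v)).\label{eq:g2}
\end{align}
If $v\in B_R$ or $v\notin B_{2R}$, then the differences $\eta_R(w)-\eta_R(v)$ all have the same sign, and~\eqref{eq:g1} gives $|g_R(v)|\leq|L\eta_R(v)|$. With Lemma~\ref{lem:cutoff}, this proves the third bound.

Harmonicity also gives $L(u^2)(v)=\sum_wq(v,w)(u(w)-u(v))^2\geq0$. For $v\in B_{2R}$ we apply the Cauchy--Schwarz inequality and~\eqref{eq:moments} to~\eqref{eq:g2}. Altogether,
\[
|g_R|\leq|L\eta_R|+CR^{-1}\sqrt{L(u^2)}\,\mathbf 1_{B_{2R}}\qquad\text{on }S .
\]
By~\eqref{eq:parts} and Lemma~\ref{lem:cutoff},
\[
\langle\mathbf 1_{B_{2R}},L(u^2)\rangle\leq\langle\eta_{2R},L(u^2)\rangle=\langle L\eta_{2R},u^2\rangle\leq CR^{-2}W(4R).
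\]
The first two bounds in~\eqref{eq:g-bounds} follow from the last two displays, Lemma~\ref{lem:cutoff} and the Cauchy--Schwarz inequality.
\smallskip

\emph{Step 2.} Let $\theta_k:=16^{-k}W(2^{k+2})$. We claim that for all integers $k,l$,
\begin{equation}\label{eq:orthogonal}
|\langle g_{2^k},g_{2^l}\rangle|\leq C\,4^{-|k-l|}(\theta_k+\theta_l).
\end{equation}
For $|k-l|\leq1$ this follows from the first bound in~\eqref{eq:g-bounds}. Otherwise write $R=2^k$ and $R'=2^l$, and assume $R'\geq4R$. An edge from $B_{2R}$ to the complement of $B_{R'}$ has length at least $R'/2$. For $v\notin B_{R'}$, we thus get from~\eqref{eq:g1} and~\eqref{eq:moments} that $|g_R(v)|\leq q(v,B_{2R})\leq C(R')^{-2}$. By the symmetry of $a$ and~\eqref{eq:moments} again,
\[
\sum_{v\notin B_{R'}}m(v)g_R(v)^2\leq\frac{C}{(R')^2}\sum_{w\in S\cap B_{2R}}m(w)\,q(w,S\setminus B_{R'})\leq\frac{CW(2R)}{(R')^4}\leq C\,16^{k-l}\theta_k .
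\]
Split the inner product according to whether $v\in B_{R'}$. Using~\eqref{eq:g-bounds},
\[
|\langle g_R,g_{R'}\rangle|\leq\frac{C\|g_R\|_1}{(R')^2}+C\,4^{k-l}\sqrt{\theta_k}\,\|g_{R'}\|_2\leq C\,4^{k-l}\bigl(\theta_k+\sqrt{\theta_k\theta_l}\bigr),
\]
which proves~\eqref{eq:orthogonal}.
\smallskip

\emph{Step 3.} Choose $k_0$ such that $F\subset B_{2^{k_0}}$ and $\theta_{k_0}>0$. The integral of $r^3/W(r)$ over $[2^{k+2},2^{k+3}]$ is at most $C/\theta_k$, so~\ref{hyp:quartic} implies that $Z_n:=\sum_{k=k_0}^n\theta_k^{-1}$ tends to infinity. Set
\[
\gamma_k:=\frac1{\theta_kZ_n}\qquad\text{and}\qquad f:=\sum_{k=k_0}^n\gamma_k\,\eta_{2^k}u .
\]
The $\gamma_k$ sum to one, so $f=u$ on $F$. By~\eqref{eq:orthogonal},
\[
\|Lf\|_2^2\leq C\sum_{k,l}4^{-|k-l|}\gamma_k\gamma_l(\theta_k+\theta_l)=\frac{C}{Z_n}\sum_{k,l}4^{-|k-l|}(\gamma_l+\gamma_k)\leq\frac C{Z_n},
\]
which is less than $\eps$ for large $n$.
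\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville} under Hypothesis~\ref{hyp:quartic}]
Let $u$ be bounded and harmonic, and fix $v\in S$ and $\eps>0$. Apply Proposition~\ref{prop:truncation} with $F=\{w:P_w\cap P_v\neq\emptyset\}$. By Lemma~\ref{lem:power}\ref{item:local} and Proposition~\ref{prop:loss}, $\delta_v(u)=\delta_v(f)\leq\eps$. Hence $\delta_v(u)=0$, and likewise $\delta_v(-u)=0$. Proposition~\ref{prop:rigidity} shows that $u$ is constant.
\end{proof}

\section{Euclidean volume growth}\label{sec:euclidean}

We now prove Theorem~\ref{thm:liouville} under Hypothesis~\ref{hyp:euclidean}, by way of a weak Harnack inequality (Proposition~\ref{prop:harnack}). For $f:S\to\R$, let $\bar f$ be the function on $\R^d$ which equals $f(v)$ in the interior of $P_v$. Let
\[
\En_R(f):=\sum_{v\sim w,\ v,w\in B_R}a(v,w)(f(w)-f(v))^2 .
\]

\subsection{Two estimates for positive harmonic functions}

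\begin{lemma}[Measure estimate]\label{lem:measure}
Let $u$ be a bounded positive harmonic function and let $z\in S\cap B_R$. Then the set $G:=\{v\in S\cap B_{4R}:u(v)\leq2u(z)\}$ satisfies $m(G)\geq\vol_d(B_R)$.
\end{lemma}
\begin{proof}
Let $f:=R^2u/u(z)$. If $x\in B_R(z)\cap P_v^f$, then
\[
|x-v|^2+2R^2\frac{u(v)}{u(z)}\leq|x-z|^2+2R^2\leq3R^2 .
\]
Hence $u(v)\leq\frac32u(z)$ and $|v|\leq(2+\sqrt3)R$, so $v\in G$. Thus the cells $P_v^f$ with $v\in G$ cover $B_R(z)$. Each has volume at most $m(v)$ by Lemma~\ref{lem:minkowski}.
\end{proof}

\begin{lemma}[Energy of the logarithm]\label{lem:log}
If $u$ is positive and harmonic, then $\En_R(\log u)\leq CR^{-2}W(2R)$.
\end{lemma}
\begin{proof}
Write $\zeta:=\eta_R$, and for an edge $v\sim w$ let $s:=\sqrt{u(w)/u(v)}$. Expanding both sides verifies that
\[
(u(w)-u(v))\Bigl(\frac{\zeta(w)^2}{u(w)}-\frac{\zeta(v)^2}{u(v)}\Bigr)=(\zeta(w)-\zeta(v))^2-\bigl(s\zeta(v)-s^{-1}\zeta(w)\bigr)^2 .
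\]
Multiply by $a(v,w)$ and sum over edges. The left side sums to zero by~\eqref{eq:parts}. If $v,w\in B_R$, then the last square is $(s-s^{-1})^2\geq(2\log s)^2$. Therefore
\[
\En_R(\log u)\leq\sum_{v\sim w}a(v,w)(\zeta(w)-\zeta(v))^2=-\langle\zeta,L\zeta\rangle\leq\|L\zeta\|_1 ,
\]
and Lemma~\ref{lem:cutoff} applies.
\end{proof}

\subsection{Summing along segments}

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Suppose that $W(6R)\leq\Theta R^d$ with $\Theta\geq1$. Let $U$ be the union of the cells of the sites in $B_{4R}$. Then for every $f:S\to\R$,
\[
\int_U\int_{B_R}|\bar f(x)-\bar f(y)|\,dy\,dx\leq C(\Theta R)^{d+1}\bigl(\Theta R^d\,\En_{6R}(f)\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $x\in P_v$ with $v\in B_{4R}$, and let $y\in B_R$. Suppose that a cell $P_w$ contains a point $x'\neq x$ of the segment $[x,y]$. The affine function $p\mapsto|p-w|^2-|p-v|^2$ is nonnegative at $x$ and nonpositive at $x'$, so it is nonpositive at $y$. Hence $|y-w|\leq|y-v|\leq5R$, and $w\in B_{6R}$.

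In particular, the convex hull of $x$ and $B_R$ is covered by cells of sites in $B_{6R}$. Its volume is at least $c|x|R^{d-1}$ and at most $W(6R)$. Therefore $U\subset B_{C\Theta R}$.

For almost every $(x,y)\in U\times B_R$, the endpoints of $[x,y]$ lie in the interiors of cells, and the segment avoids all faces of dimension at most $d-2$. The cells it visits then form a path in $S\cap B_{6R}$, so
\[
|\bar f(x)-\bar f(y)|\leq\sum_{v\sim w,\ v,w\in B_{6R}}|f(w)-f(v)|\,\mathbf 1\{[x,y]\cap H_{vw}\neq\emptyset\}.
\]
For fixed $h=x-y$, the set of $y$ such that $[y,y+h]$ meets $H_{vw}$ has volume at most $|h|\vol_{d-1}(H_{vw})$. Integrating over $|h|\leq C\Theta R$ bounds the double integral in the statement by
\[
C(\Theta R)^{d+1}\sum_{v\sim w,\ v,w\in B_{6R}}a(v,w)\,|w-v|\,|f(w)-f(v)| .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:moments}, the sum is at most $(2d\,W(6R)\,\En_{6R}(f))^{1/2}$.
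\end{proof}

\begin{prop}[Weak Harnack inequality]\label{prop:harnack}
Suppose that $W(12R)\leq\Theta R^d$ with $\Theta\geq1$. Let $u$ be a bounded positive harmonic function such that $\bar u\geq1$ on at least half of $B_R$, by volume. Then
\[
u\geq\exp(-C\Theta^{d+2})\qquad\text{on }S\cap B_R .
\]
\end{prop}
\begin{proof}
Lemmas~\ref{lem:log} and~\ref{lem:poincare} give
\[
\int_U\int_{B_R}|\log\bar u(x)-\log\bar u(y)|\,dy\,dx\leq C\Theta^{d+2}R^{2d}.
\]
Let $z\in S\cap B_R$ satisfy $u(z)<1/2$. By Lemma~\ref{lem:measure}, $\bar u\leq2u(z)$ on a subset of $U$ of volume at least $\vol_d(B_R)$. The double integral is therefore at least $\frac12\vol_d(B_R)^2\log(1/(2u(z)))$. Comparing the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville} under Hypothesis~\ref{hyp:euclidean}]
Suppose that $u$ is a nonconstant bounded harmonic function, normalized so that $\inf u=0$ and $\sup u=1$. The maximum principle gives $0<u<1$. Choose $\Theta\geq1$ and $R_n\to\infty$ with $W(12R_n)\leq\Theta R_n^d$. For each $n$, Proposition~\ref{prop:harnack} applies at radius $R_n$ to at least one of $2u$ and $2(1-u)$. One of these two functions occurs for infinitely many $n$, and it is then at least $\exp(-C\Theta^{d+2})$ on all of $S$. This contradicts the normalization.
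\end{proof}

\section{Counterexample in dimension at least three}\label{sec:counterexample}

This section proves Theorem~\ref{thm:counterexample}. We give explicit sets in dimensions three and four. Higher dimensions follow by taking a product, and general position by a perturbation.

\subsection{Keeping the walk on a line}
The following criterion says that the Liouville property fails if the walk has two disjoint routes to infinity, each of which it leaves with summable probability.

\begin{lemma}\label{lem:criterion}
Let $A_j^+$ and $A_j^-$, for $j\geq1$, be pairwise disjoint nonempty subsets of $S$. Let $(\eps_j)$ be a summable positive sequence. Suppose that for both signs and all large $j$,
\begin{equation}\label{eq:criterion}
a\bigl(v,S\setminus(A_j^\pm\cup A_{j+1}^\pm)\bigr)<\eps_j\,a(v,A_{j+1}^\pm)\qquad\text{for all }v\in A_j^\pm .
\end{equation}
Then $S$ has a nonconstant bounded harmonic function.
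\end{lemma}
\begin{proof}
Choose $j_0$ such that~\eqref{eq:criterion} holds for $j\geq j_0$ and $\sum_{j\geq j_0}\eps_j\leq1/3$. Let $f^\pm:=1-\sum_{i\geq j}\eps_i$ on $A_j^\pm$ for $j\geq j_0$, and let $f^\pm:=0$ at all other sites. For $v\in A_j^\pm$ with $j\geq j_0$,
\[
m(v)Lf^\pm(v)\geq\eps_j\,a(v,A_{j+1}^\pm)-a\bigl(v,S\setminus(A_j^\pm\cup A_{j+1}^\pm)\bigr)\geq0 .
\]
At every other site $f^\pm$ attains its minimum. Hence $Lf^\pm\geq0$ everywhere. The supports of $f^+$ and $f^-$ are disjoint, so $f^+\leq1-f^-$.

Let $\Pi f(v):=\sum_wa(v,w)f(w)/a(v,S)$. The sequence $\Pi^nf^+$ is nondecreasing and is bounded above by $\Pi^n(1-f^-)\leq1-f^-$. Its limit $u$ is harmonic and satisfies $f^+\leq u\leq1-f^-$. Thus $0\leq u\leq1$, with $u\geq2/3$ on $A_{j_0}^+$ and $u\leq1/3$ on $A_{j_0}^-$.
\end{proof}

The next lemma lets us verify~\eqref{eq:criterion} without computing any Voronoi cell.

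\begin{lemma}\label{lem:line}
Let $\Lambda$ be a line through a site $v$, with unit direction $\xi$. Suppose that the sites of $\Lambda$ nearest to $v$ on its two sides are $v+\ell\xi$ and $v-\ell'\xi$, where $0<\ell'\leq\ell$. Suppose also that there are a vector $y\perp\xi$ and a number $M\geq16d^2\ell^2$ such that
\begin{equation}\label{eq:margin}
|w-v|^2-2y\cdot(w-v)\geq M\qquad\text{for all }w\in S\setminus\Lambda .
\end{equation}
Then $v\sim v+\ell\xi$, and
\[
a\bigl(v,S\setminus\{v+\ell\xi,\,v-\ell'\xi\}\bigr)\leq\frac{4d\ell^2}{M}\,a(v,v+\ell\xi).
\]
\end{lemma}
\begin{proof}
The only possible neighbors of $v$ on $\Lambda$ are $v+\ell\xi$ and $v-\ell'\xi$. The left side of~\eqref{eq:margin} is nonnegative for $w\in\Lambda$, and by~\eqref{eq:moments} its sum against $q(v,\cdot)$ is $2d$. Hence
\begin{equation}\label{eq:off-line}
q(v,S\setminus\Lambda)\leq2d/M .
\end{equation}
The cell $P_v$ lies in a slab of width at most $\ell$ perpendicular to $\xi$. Its projection onto $\xi^\perp$ therefore has area at least $m(v)/\ell$. This area equals $\sum_wa(v,w)((w-v)\cdot\xi)_+$, as one sees by projecting the facets whose normals have a positive $\xi$-component. By the Cauchy--Schwarz inequality, \eqref{eq:moments} and~\eqref{eq:off-line},
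\[
\frac1\ell\leq\ell\,q(v,v+\ell\xi)+\sum_{w\notin\Lambda}q(v,w)|w-v|\leq\ell\,q(v,v+\ell\xi)+\frac{2d}{\sqrt M}.
\]
The last term is at most $1/(2\ell)$, so $q(v,v+\ell\xi)\geq1/(2\ell^2)$. Combining this with~\eqref{eq:off-line} completes the proof.
\end{proof}

\subsection{Dimensions three and four}
Define scales by $R_0:=1$ and $R_j:=((j+1)!)^3R_{j-1}$. Then $R_j\geq8R_{j-1}$ and
\begin{equation}\label{eq:scales}
\frac{R_{j+1}^2}{R_jR_{j+2}}=\frac1{(j+3)^3}.
\end{equation}
Let $\xi_j:=(1,0)$ for odd $j$ and $\xi_j:=(0,1)$ for even $j$. For $j\geq1$, let
\[
T_j:=\{\pm R_j\xi_j\pm R_{j-1}\xi_{j-1}\}\subset\R^2,
\]
with the signs chosen independently. These sets are the corners of nested rectangles, stretched alternately in the two coordinate directions.

In $\R^4=\R^2\times\R^2$ we place two copies of this configuration in orthogonal planes:
\[
A_j^+:=T_j\times\{0\},\qquad A_j^-:=\{0\}\times T_j,\qquad S_4:=\bigcup_{j\geq1}(A_j^+\cup A_j^-).
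\]
In $\R^3=\R^2\times\R$ we place them in parallel planes, and add four sites at each scale so that the convex hull is the whole space:
\[
A_j^\pm:=T_j\times\{\pm1\},\qquad Y_j:=\{\pm\tfrac12R_j\xi_j\}\times\{\pm(j+1)\},\qquad S_3:=\bigcup_{j\geq1}(A_j^+\cup A_j^-\cup Y_j).
\]
Here $A_j^+$ lies at height $1$ and $A_j^-$ at height $-1$. Both $S_3$ and $S_4$ are locally finite and their convex hulls contain all the coordinate axes, so they are admissible.

\begin{prop}\label{prop:routes}
The sets $S_3$ and $S_4$ satisfy~\eqref{eq:criterion} for all large $j$, with $\eps_j=256/j^2$.
\end{prop}
\begin{proof}
Regard the vectors $\xi_j$ as lying in the first factor $\R^2$. Both sets are invariant under sign changes of the coordinates, and $S_4$ is invariant under exchanging its two factors. So it suffices to consider the site $v\in A_j^+$ whose first two coordinates are $R_j\xi_j+R_{j-1}\xi_{j-1}$.

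Let $\Lambda$ be the line through $v$ in the direction $\xi:=\xi_{j-1}=\xi_{j+1}$. It contains exactly four sites, with $\xi$-coordinates $\pm R_{j-1}$ and $\pm R_{j+1}$. In the notation of Lemma~\ref{lem:line}, we have $\ell=R_{j+1}-R_{j-1}$ and $\ell'=2R_{j-1}$, with $v+\ell\xi\in A_{j+1}^+$ and $v-\ell'\xi\in A_j^+$. We will verify~\eqref{eq:margin} with
\[
M:=\frac{\rho R_j}{j+2},\qquad\text{where }\rho:=\frac{R_{j+2}}{16}.
\]
This suffices. Indeed, \eqref{eq:scales} shows that $M\geq16d^2\ell^2$ for large $j$, and that $4d\ell^2/M\leq256(j+2)/(j+3)^3<\eps_j$.

We first claim that every site $w$ with $w\cdot\xi_j\neq R_j$ satisfies
\begin{equation}\label{eq:planar-margin}
|w-v|^2-2\rho\,\xi_j\cdot(w-v)\geq\tfrac12|w-v|^2+\rho R_j .
\end{equation}
By construction, such a site has either $w\cdot\xi_j\leq R_j/2$ or $w\cdot\xi_j\geq R_{j+2}/2$. In the first case~\eqref{eq:planar-margin} is immediate. In the second case $|w-v|\geq R_{j+2}/2-R_j\geq6\rho$. The left side is then at least $\frac23|w-v|^2\geq\frac12|w-v|^2+6\rho^2$, and $\rho\geq R_j$.

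For $S_4$, take $y:=\rho\xi_j$. Every site with $w\cdot\xi_j=R_j$ lies on $\Lambda$, so~\eqref{eq:planar-margin} gives~\eqref{eq:margin}.

For $S_3$, take $y:=(\rho\xi_j,M/4)$. Writing $w_3$ for the height of $w$, the left side of~\eqref{eq:margin} is
\[
E(w):=|w-v|^2-2\rho\,\xi_j\cdot(w-v)-\tfrac12M(w_3-1).
\]
There are three cases for $w\in S_3\setminus\Lambda$.
\begin{itemize}
\item If $w\cdot\xi_j=R_j$, then $w_3=-1$, and $E(w)\geq M$.
\item If $w\cdot\xi_j\neq R_j$ and $w_3\leq j+3$, then~\eqref{eq:planar-margin} gives
\[
E(w)\geq\rho R_j-\tfrac12M(j+2)=\tfrac12\rho R_j\geq M .
\]
\item Otherwise $w\in Y_i$ and $w_3=i+1$ for some $i\geq j+3$. Then $|w-v|\geq R_i/4$ and $M\leq R_{i-1}^2/16$, so
\[
\tfrac12M(w_3-1)\leq\frac{iR_{i-1}^2}{32}\leq\frac{R_i^2}{32}\leq\tfrac12|w-v|^2 .
\]
By~\eqref{eq:planar-margin}, $E(w)\geq\rho R_j\geq M$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:growth}
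For both $S_3$ and $S_4$, we have $W(R)\leq R^4\exp(C\sqrt{\log R\,\log\log R})$ for all large $R$.
\end{prop}
\begin{proof}
Choose $j$ such that $R_j/2\leq R<R_{j+1}/2$. Every site $v\in B_R$ belongs to $A_k^\pm$ or $Y_k$ for some $k\leq j$. Let $x\in P_v$. Then
\begin{equation}\label{eq:compare}
x\cdot w\leq x\cdot v+\tfrac12|w|^2\qquad\text{for every site }w .
\end{equation}
We apply this to a site $w$ at scale $i\in\{j+1,j+2\}$, for which $\frac12|w|^2\leq R_i^2$. Write $|\cdot|_\infty$ for the maximum norm.

For $S_4$ we have $x\cdot v\leq2R_j|x|_\infty$. By choosing the factor, the parity of $i$ and the signs, we find $w\in A_i^\pm$ with $x\cdot w\geq R_i|x|_\infty$. Since $R_i\geq8R_j$, \eqref{eq:compare} gives
\begin{equation}\label{eq:cell4}
|x|_\infty\leq2R_{j+2}.
\end{equation}

For $S_3$, write $x=(x',x_3)$. We have $x\cdot v\leq2R_j|x'|_\infty+(j+1)|x_3|$. In the same way we find $w\in Y_i$ with $x\cdot w=\frac12R_i|x'|_\infty+(i+1)|x_3|$. Now~\eqref{eq:compare} gives $\frac14R_i|x'|_\infty+|x_3|\leq R_i^2$, so
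\begin{equation}\label{eq:cell3}
|x'|_\infty\leq4R_{j+2}\qquad\text{and}\qquad|x_3|\leq R_{j+2}^2 .
\end{equation}

In both cases $W(R)\leq CR_{j+2}^4\leq R^4\exp(Cj\log j)$. Since $\log R\geq cj^2\log j$ for large $j$, we have $j\log j\leq C\sqrt{\log R\,\log\log R}$.
\end{proof}

\subsection{All dimensions and general position}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
\emph{Step 1.} We find an admissible set $S\subset\Z^d$ satisfying~\eqref{eq:example-growth} and~\eqref{eq:criterion}. For $d=3,4$ this is the content of Propositions~\ref{prop:routes} and~\ref{prop:growth}. For $d\geq5$, take $S:=S_4\times\Z^{d-4}$ and replace each $A_j^\pm$ by $A_j^\pm\times\Z^{d-4}$. The cells of $S$ are products of cells of $S_4$ with unit cubes. An edge from $(v,z)$ to $(w,z)$ has conductance $a(v,w)$, and every other edge preserves the component in $S_4$. Hence~\eqref{eq:criterion} still holds. The function $W(R)$ is multiplied by at most $(2R+1)^{d-4}$, which gives~\eqref{eq:example-growth}.
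\smallskip

\emph{Step 2.} We move $S$ into general position. Enumerate the sites and move them one at a time, each by less than $1/4$, carrying the sets $A_j^\pm$ along. Choose each new position off the finitely many proper affine subspaces and spheres determined by the sites already moved.

A sufficiently small move of one site $w$ affects only the finitely many cells which meet $P_w$. Their volumes and facet areas depend continuously on the position of $w$, because the bisectors between a given site and the other sites are distinct hyperplanes. At each step we can therefore keep all the strict inequalities~\eqref{eq:criterion}, and keep the volume of every cell strictly less than twice its original value.

For each original site $v$, there are finitely many sites whose convex hull contains $B_1(v)$. All moves are shorter than $1/4$, so these sites confine the cell of $v$ to a fixed ball throughout the process. Only finitely many steps can therefore affect this cell. It follows that the limiting set satisfies~\eqref{eq:criterion}, and that its growth function is at most $2W(R+1)$. It is admissible and in general position. By Lemma~\ref{lem:criterion}, it has a nonconstant bounded harmonic function.
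\end{proof}

\end{document}
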